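\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title{Core Fairness for Transit Stops without Enlarging Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study group fairness in transit stop placement, where $k$ stops are opened for $n$ agents and every agent needs a stop near her origin and another near her destination. A placement is in the $(\alpha,\beta)$-core if no group with at least $\alpha n/k$ members per stop can open its own stops and reduce the cost of each member by a factor greater than $\beta$. The known constant guarantee [Aziz et al., 2026] takes $\alpha=2$, and so honors only half of a group's entitlement. We show that this loss can be removed. The $(1,4)$-core is always non-empty when riding takes no time, and the $(1,9)$-core is always non-empty when riding is no slower than walking. With arbitrary riding times, no finite $\beta$ is possible at $\alpha=1$. We also give one polynomial-time algorithm that achieves $\beta=O(\frac{\alpha}{\alpha-1})$ for all $\alpha>1$ simultaneously, and we extend the results to agents with any number of locations.
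\end{abstract}

\section{Introduction}

When an algorithm places public facilities, a large group of users can reasonably ask for a share of the facilities that matches its share of the population. For centroid clustering, this request was formalized by Chen et al.\ \cite{chen}. Li et al.\ \cite{li} then proposed to relax it in two dimensions, the size of a deviating group and the amount by which the group improves. They showed that a little slack in the first dimension buys a constant guarantee in the second.

In these works one nearby facility is all that an agent needs. Transit stops are different, because a stop at one end of a trip is of little use without a stop at the other end. We study the model of Aziz et al.\ \cite{aziz}. There is a metric space $(\cX,d)$ of walking times, a finite set $\cM\subseteq\cX$ of possible stops, and a metric $d'$ of riding times on $\cM$. Each of the $n$ agents $i\in\cN$ travels from $a_i\in\cX$ to $b_i\in\cX$. A \emph{placement} is a set $Y\subseteq\cM$ of at most $k$ stops, and the cost of agent $i$ is
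\[
c_i(Y)=\min\Big\{d(a_i,b_i),\ \min_{y,y'\in Y}\big[d(a_i,y)+d'(y,y')+d(y',b_i)\big]\Big\}.
\]
A natural approach is to cluster the $2n$ endpoints fairly. The next example shows what this misses.

\begin{example}\label{ex:city}
Two suburbs are 10km apart, and both are far from a city center. Each has 300 residents who commute to the center. Riding takes no time and $k=3$. Open one stop at the center and one halfway between the suburbs, and leave the third unused. This is a proportional clustering of the 1200 endpoints: a group needs 400 endpoints to claim a stop, and no single stop helps both suburbs. However, the 600 commuters are entitled to three stops. By placing them at the center and in the two suburbs, they reduce everyone's walk from 5km to zero.
\end{example}

A group therefore has to be allowed to deviate to several stops at once, as in the following definition from \cite{aziz}.

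\begin{definition}[Approximate Core]\label{def:core}
Let $\alpha,\beta\ge1$. An \emph{$\alpha$-coalition} is a pair $(S,T)$ with $S\subseteq\cN$, $\emptyset\ne T\subseteq\cM$ and $|S|\ge\alpha\cdot|T|\cdot\frac nk$. It \emph{$\beta$-blocks} a placement $Y$ if $\beta\cdot c_i(T)<c_i(Y)$ for all $i\in S$. The \emph{$(\alpha,\beta)$-core} consists of the placements that no $\alpha$-coalition $\beta$-blocks.
\end{definition}

For zero riding time, Aziz et al.\ \cite{aziz} proved that greedily clustering the endpoints gives a placement in the $(2,1+\sqrt2)$-core, and that this algorithm has no finite guarantee at $\alpha=1$. They obtained guarantees at $\alpha=1$ only for justified representation, which restricts deviations to two stops. This leaves open whether the $(1,\beta)$-core is always non-empty for some constant $\beta$. We answer this question.

\subsection{Main Contribution}

Our results for transit stops are summarized in Table \ref{tab:1}.

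\begin{table}[htbp]
\caption{Our bounds on $\beta$ for transit stops. The last row holds for every $\alpha>1$.}\label{tab:1}
\medskip
\centering
{\small
\begin{tabular}{|c|c|c|c|}
\hline
 & $d'=0$ & $d'\le d$ & Arbitrary $d'$\\
\hline
Upper bound, $\alpha=1$ & $4$ (Thm \ref{thm:main}) & $9$ (Cor \ref{cor:fast}) & ---\\
\hline
Lower bound, $\alpha=1$ & $2.1508$ (Thm \ref{thm:lb}) & $2.1508$ (Thm \ref{thm:lb}) & $\infty$ (Thm \ref{thm:slow})\\
\hline
Polynomial time & $8+\frac{10}{\alpha-1}$ (Cor \ref{cor:poly}) & $17+\frac{20}{\alpha-1}$ (Cor \ref{cor:poly}) & ---\\
\hline
\end{tabular}}
\end{table}

\paragraph{$(1,\beta)$-Core.}
In Section \ref{sec:one} we keep the full entitlement of every group. We prove that the $(1,4)$-core is non-empty for zero riding time, and that the $(1,9)$-core is non-empty whenever riding is no slower than walking. Some assumption on riding is necessary: for arbitrary $d'$, the $(\alpha,\beta)$-core can be empty for every $\beta$ and every $\alpha<\frac{16}{15}$. We also show that every lower bound for proportional clustering carries over to transit stops. This raises the lower bound on $\beta$ from the value $1.366$ implied by \cite{aziz} to $2.1508$.

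The upper bound holds more generally. If every agent has $r\ge2$ locations and pays the sum of their distances to the nearest stops, then the $(1,2r)$-core is non-empty.

\paragraph{$(\alpha,\beta)$-Core.}
In Section \ref{sec:both} we relax both dimensions. Here we build on the main idea of Li et al.\ \cite{li}, who consider agents with one location and deviations to one center. They add up distances over a coalition. Then they show that only a limited number of its members can be badly treated, so that the surplus members of an enlarged coalition cover the loss. We use this idea in two ways.
\begin{itemize}
\item Applied to the locations of a single agent, it removes the dependence on $r$. For $1<\alpha\le3$, the $(\alpha,\frac{2\alpha}{\alpha-1})$-core is non-empty for every $r$ (Thm \ref{thm:anyr}).
\item Applied to the members of a minimal coalition and integrated over all distance scales, it yields a polynomial-time algorithm. Its output is in the $(\alpha,r\cdot\frac{4\alpha+1}{\alpha-1})$-core for every $\alpha>1$ at once (Thm \ref{thm:poly}).
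\end{itemize}
The second result improves on the $(2,1+\sqrt2)$ guarantee in the range $\alpha<2$. For $\alpha\ge2$ the earlier constant is smaller. At $\alpha=1$, our constant bounds are existence results, and the factor that we reach in polynomial time is $O(k)$.

\subsection{Other Related Works}

\emph{Proportional Clustering.} For agents with one location, Greedy Capture achieves the factor $1+\sqrt2$ \cite{chen}, and the factor $2$ in Euclidean space \cite{micha}. The best lower bound in general metrics is $2.1508$ \cite{cooksonlb}. The two-dimensional relaxation of \cite{li} is developed further in \cite{kalayci,kellerhals}. Closest to our existence proof is the work of Cookson, Deltl and Oh \cite{cooksonscarf}, who use Scarf's theorem \cite{scarf} to obtain the factor $2$ when the agents themselves are feasible centers. We take the use of Scarf's theorem from them, and apply it to coalitions that open many stops for agents with several locations.

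\emph{Stable Committees.} Jiang, Munagala and Wang \cite{jiang} show that for arbitrary monotone preferences there is a committee that no coalition of 32 times the proportional size can block. This gives the $(32,1)$-core for every $d'$. They also show that in their generality the size factor cannot be less than $2$, so a result at $\alpha=1$ has to use the metric. Fair bus stops on a line are studied by Bullinger, Elkind and Latifian \cite{bullinger}.

\emph{Rounding in Facility Location.} Choosing disjoint balls greedily goes back to Hochbaum and Shmoys \cite{hs} and Plesn\'{\i}k \cite{plesnik}. Cutting off a distribution of distances at a quantile is the filtering method of Lin and Vitter \cite{lv}. Our algorithm orders balls by fractional coverage as in \cite{cgk}, and rounds at a common threshold as in \cite{charikar}.

\section{Preliminaries}

Distinct points may be at distance zero in both $d$ and $d'$. We write $d(x,Y)=\min_{y\in Y}d(x,y)$, with $d(x,\emptyset)=\infty$, and $B(x,\rho)=\{c\in\cM: d(x,c)\le\rho\}$. For $z\in\mathbb R^{\cM}$ and $U\subseteq\cM$, let $z(U)=\sum_{c\in U}z_c$.

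\paragraph{Agents with $r$ Locations.}
We prove our upper bounds in the following model. Agent $i$ has a list $L_i$ of $r$ locations in $\cX$, and her \emph{walking cost} is
\[
w_i(Y)=\sum_{a\in L_i}d(a,Y).
\]
Entries of the lists are treated as distinct even when they are the same point. The \emph{walking $(\alpha,\beta)$-core} is given by Definition \ref{def:core} with $w_i$ in place of $c_i$. A transit instance has $r=2$ and $L_i=(a_i,b_i)$.

\begin{lemma}\label{lem:transfer}
Let $Y$ be in the walking $(\alpha,\beta)$-core of a transit instance. If $d'=0$, then $Y$ is in the $(\alpha,\beta)$-core. If $d'\le d$ on $\cM$, then $Y$ is in the $(\alpha,2\beta+1)$-core.
\end{lemma}
\begin{proof}
Consider an agent $i$ and a set $T$ with $c_i(T)<c_i(Y)$. Since $c_i(Y)\le d(a_i,b_i)$, there are $y,y'\in T$ with
\[
c_i(T)=d(a_i,y)+d'(y,y')+d(y',b_i)\ge w_i(T).
\]
If $d'=0$, then $c_i(Y)\le w_i(Y)$. Hence $\beta c_i(T)<c_i(Y)$ implies $\beta w_i(T)<w_i(Y)$.

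Now let $d'\le d$. We may assume $Y\neq\emptyset$, as otherwise $w_i(Y)=\infty$. Let $u,u'\in Y$ be nearest to $a_i$ and $b_i$, respectively. Then
\[
d'(u,u')\le d(u,y)+d'(y,y')+d(y',u')\le w_i(Y)+c_i(T),
\]
and so $c_i(Y)\le2w_i(Y)+c_i(T)$. Hence $(2\beta+1)c_i(T)<c_i(Y)$ implies $\beta w_i(T)<w_i(Y)$. In both cases, a coalition that blocks for the transit costs also blocks for the walking costs.
\end{proof}

Li et al.\ \cite{li} shrink a blocking coalition to the minimum number of agents. The next lemma plays the same role here, but it shrinks the set of stops. Given $T\subseteq\cM$, fix for every location $a$ a nearest stop $y(a)\in T$.

\begin{lemma}\label{lem:minimal}
Fix $Y$, $\beta\ge1$ and $s>0$. Among the pairs $(S,T)$ with $T\ne\emptyset$, $|S|\ge s|T|$ and $\beta w_i(T)<w_i(Y)$ for all $i\in S$, take one with $|T|$ minimum. Then every function $f:T\to\mathbb R_{\ge0}$ satisfies
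\[
\sum_{i\in S}\max_{a\in L_i}f(y(a))\ \ge\ s\sum_{y\in T}f(y).
\]
\end{lemma}
\begin{proof}
For $U\subseteq T$, let $S[U]$ be the set of agents $i\in S$ with $y(a)\in U$ for all $a\in L_i$. These agents have $w_i(U)=w_i(T)$. By minimality, $|S[U]|\le s|U|$ for every $U\subsetneq T$, including $U=\emptyset$. Thus, for every non-empty $V\subseteq T$, at least $|S|-s|T\setminus V|\ge s|V|$ agents of $S$ have a location $a$ with $y(a)\in V$. Apply this to $V=\{y\in T:f(y)>t\}$ and integrate over $t\ge0$.
\end{proof}

We use Scarf's lemma in the form given by Aharoni and Fleiner.

\begin{lemma}[\cite{scarf,af}]\label{lem:scarf}
Consider a finite hypergraph with non-empty edges, in which every vertex $i$ has a linear order $\succeq_i$ on the edges containing it. There are weights $x_e\ge0$ such that $\sum_{e\ni i}x_e\le1$ for every vertex $i$, and every edge $e$ contains a vertex $i$ with $\sum_{f\ni i,\,f\succeq_i e}x_f=1$.
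\end{lemma}

Parallel edges are allowed. Indeed, we can distinguish them by adding a private vertex to each edge $e$. If this vertex is the one provided by the lemma, then $x_e=1$, and every other vertex of $e$ has the required property as well.

\section{$(1,\beta)$-Core}\label{sec:one}

In this section, a coalition may claim its full proportional number of stops.

\subsection{Zero Riding Time}

We begin with the lower bound. A clustering instance with $n_0$ agents and $k_0$ centers has an \emph{empty $\beta$-core} if, for every set $X$ of $k_0$ feasible centers, there are a feasible center $y$ and at least $n_0/k_0$ agents $a$ with $\beta d(a,y)<d(a,X)$. Finite instances of this kind exist for every $\beta<2$ \cite{chen}, and, by a computer-assisted proof, for every $\beta<2.1508$ \cite[Theorem 1.1]{cooksonlb}.

\begin{theorem}\label{thm:lb}
If some finite clustering instance has an empty $\beta$-core, then some transit instance with $d'=0$ has an empty $(1,\beta)$-core. In particular, this happens for every $\beta<2.1508$.
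\end{theorem}
\begin{proof}
Let $H$ be the diameter of the clustering instance. Take $L=4k_0(k_0+1)$ copies of it and one more point $h$. Points in different copies are at distance $H$, and $h$ is at distance $H$ from all other points. The possible stops are $h$ and the feasible centers of the copies. Every agent travels from her position to $h$. Let $k=L(k_0+\frac12)$, so that $n/k=2n_0/(2k_0+1)$.

Let $Y$ be any placement. At most $k/(k_0+1)=L-2k_0$ copies contain more than $k_0$ stops of $Y$, so we can fix $2k_0$ copies that contain at most $k_0$ each. In each such copy $j$, extend the stops of $Y$ to a set $X_j$ of $k_0$ centers. Let $y_j$ and $S_j$ be the center and the agents that witness the empty core for $X_j$.

Put $S=\bigcup_jS_j$ and $T=\{h\}\cup\bigcup_j\{y_j\}$. Then $|S|\ge2n_0=|T|\cdot n/k$, and every $i\in S_j$ satisfies
\[
\beta c_i(T)\le\beta d(a_i,y_j)<d(a_i,X_j)\le\min\{H,d(a_i,Y)\}\le c_i(Y).
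\]
Thus $(S,T)$ $\beta$-blocks $Y$.
\end{proof}

For the upper bound, we first construct a fractional placement that contains a satisfied member of every coalition. We state this for general $\alpha$, since it is used again in Section \ref{sec:both}.

\begin{lemma}\label{lem:fractional}
For every $\alpha\ge1$, there are $z\in\mathbb R_{\ge0}^{\cM}$ with $z(\cM)\le k/\alpha$ and a set $\cN^*\subseteq\cN$, together with a number $R_i$ and a random non-empty set $T_i\subseteq\cM$ for each $i\in\cN^*$, such that:
\begin{enumerate}
\item[(a)] $w_i(T_i)\le R_i$ with probability one;
\item[(b)] $z(B(a,\rho))\ge\Pr[d(a,T_i)\le\rho]$ for all $a\in L_i$ and $\rho\ge0$;
\item[(c)] every $\alpha$-coalition $(S,T)$ contains an agent $i\in S\cap\cN^*$ with $R_i\le w_i(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a hypergraph on $\cN$ with one edge for each $\alpha$-coalition $e=(S_e,T_e)$, whose vertex set is $S_e$. Agent $i$ prefers edges with smaller $w_i(T_e)$ and breaks ties arbitrarily. Let $x$ be given by Lemma \ref{lem:scarf}, and set $z_c=\sum_{e:\,c\in T_e}x_e$. Then
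\[
z(\cM)=\sum_ex_e|T_e|\le\frac{k}{\alpha n}\sum_ex_e|S_e|\le\frac k\alpha .
\]
Let $\cN^*$ consist of the agents $i$ with $\sum_{e\ni i}x_e=1$. For such an agent, draw an edge $e\ni i$ with probability $x_e$ and let $T_i=T_e$. Let $R_i$ be the largest value that $w_i(T_i)$ takes with positive probability. This gives (a). Since $\Pr[c\in T_i]\le z_c$ for every $c\in\cM$, a union bound over $c\in B(a,\rho)$ gives (b).

For (c), let $i$ be the vertex that Lemma \ref{lem:scarf} provides for the edge $(S,T)$. Then $i\in\cN^*$, and $i$ ranks every edge of positive weight that contains her at least as high as $(S,T)$. Hence $R_i\le w_i(T)$.
\end{proof}

The sets $T_i$ of different agents need not be compatible, and opening all of them could take far more than $k$ stops. We therefore ignore which stops were bought together and round location by location, as shown in Algorithm \ref{alg:round}. Write $\delta_a=d(a,\cM)$. The locations are scanned by $\rho_a+\delta_a$, and not by radius alone. This is what gives the factor $2r$ below in place of $3r$.

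\begin{algorithm}[H]
\caption{\bf $ALG_r$ for Rounding.}\label{alg:round}
\begin{algorithmic}[1]
\REQUIRE A finite set $A$ of locations and a radius $\rho_a\ge\delta_a$ for each $a\in A$
\ENSURE A set $Y$ of stops
\STATE $Y\leftarrow\emptyset$; $P\leftarrow\emptyset$
\FOR{$a\in A$ in non-decreasing order of $\rho_a+\delta_a$}
\IF{$B(a,\rho_a)\cap B(p,\rho_p)=\emptyset$ for all $p\in P$}
\STATE Add $a$ to $P$, and add a stop of $\cM$ nearest to $a$ to $Y$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Suppose that $z\ge0$ and $z(B(a,\rho_a))\ge\theta>0$ for all $a\in A$. Then $ALG_r$ opens at most $z(\cM)/\theta$ stops, and $d(a,Y)\le2\rho_a+\delta_a$ for all $a\in A$.
\end{lemma}
\begin{proof}
The balls of the locations in $P$ are disjoint, so $|Y|\le|P|\le z(\cM)/\theta$. If $a\in P$, then $d(a,Y)=\delta_a$. Otherwise, the ball of $a$ meets the ball of some $p\in P$ that was scanned earlier. Then
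\[
d(a,Y)\le\rho_a+\rho_p+\delta_p\le2\rho_a+\delta_a.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For $r\ge2$, the walking $(1,2r)$-core is non-empty in every metric space. In particular, every transit instance with $d'=0$ has a non-empty $(1,4)$-core.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:fractional} with $\alpha=1$. For $i\in\cN^*$ and $a\in L_i$, let $\rho_a$ be the largest value that $d(a,T_i)$ takes with positive probability. By (b), $z(B(a,\rho_a))\ge1$. Run $ALG_r$ on all these locations. By Lemma \ref{lem:round}, its output $Y$ has at most $k$ stops.

Fix $i\in\cN^*$ and let $\Delta=\sum_{a\in L_i}\delta_a$. For $a\in L_i$, consider an outcome of $T_i$ with $d(a,T_i)=\rho_a$. In this outcome, every other location $b\in L_i$ contributes at least $\delta_b$ to $w_i(T_i)$. So (a) gives $\rho_a+\Delta-\delta_a\le R_i$. Summing over $a\in L_i$, we get $\sum_{a\in L_i}\rho_a\le rR_i-(r-1)\Delta$. Therefore
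\[
w_i(Y)\le\sum_{a\in L_i}(2\rho_a+\delta_a)\le2rR_i-(2r-3)\Delta\le2rR_i .
\]
By (c), every $1$-coalition $(S,T)$ has a member $i$ with $w_i(Y)\le2r\cdot w_i(T)$, and so it does not $2r$-block $Y$. The claim for transit stops follows from Lemma \ref{lem:transfer}.
\end{proof}

\subsection{General Riding Time}

If riding times are unrelated to walking times, two stops at the same place may belong to different lines, and one cannot replace the other. We show that no finite factor is then possible. The instance uses the cyclic preferences that make the roommates problem unstable \cite{gs}.

\begin{theorem}\label{thm:slow}
For every $1\le\alpha<\frac{16}{15}$ and every $\beta\ge1$, there is a transit instance with a metric $d'$ whose $(\alpha,\beta)$-core is empty.
\end{theorem}
\begin{proof}
Fix $K>\beta$. A \emph{town} has an origin $O$, five destinations $D_i$ and five lines $j$, with $i,j\in\mathbb Z_5$. Agent $i$ travels from $O$ to $D_i$. Line $j$ has a stop $y_j$ at $O$ and a stop $x_{ij}$ at each $D_i$. On line $j$, the metric $d'$ is that of a star with center $y_j$ and edge lengths
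\[
d'(y_j,x_{ij})=\begin{cases}1&\text{if }j=i,\\ K&\text{if }j=i-1,\\ K^2&\text{otherwise.}\end{cases}
\]
Take $L$ towns. Riding between different lines takes time $K^3$, and so does walking between different places. Both $d$ and $d'$ satisfy the triangle inequality. The cost of agent $i$ is the least $d'(y_j,x_{ij})$ over the lines $j$ on which both $y_j$ and $x_{ij}$ are open. If there is no such line, her cost is $K^3$ and we call her \emph{unserved}.

Let $k=8L-1$, with $L$ large enough that $2\ge\alpha\cdot3\cdot\frac{5L}{8L-1}$. Then any two agents with any three stops form an $\alpha$-coalition. Every placement opens at most seven stops in some town. We discuss two cases for this town.

\emph{Case 1:} All five agents are served. Then at least five of the open stops are at destinations, and at most two are at $O$. So there is an $i$ such that $y_{i-1}$ and $y_i$ are both closed. Agent $i-1$ has cost at least $K$, and agent $i$ has cost at least $K^2$. With the stops $\{y_{i-1},x_{i-1,i-1},x_{i,i-1}\}$, their costs become $1$ and $K$.

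\emph{Case 2:} Some agent $i$ is unserved. Giving cost $1$ to all the other four agents takes eight stops, so some agent $j\ne i$ has cost at least $K$. With the stops $\{y_j,x_{jj},x_{ij}\}$, agent $j$ has cost $1$ and agent $i$ has cost at most $K^2$.

In both cases, two agents improve by a factor of at least $K>\beta$.
\end{proof}

In this instance, riding between two stops at the same place is slower than walking between them. Once such rides are excluded, Theorem \ref{thm:main} and Lemma \ref{lem:transfer} restore a constant guarantee.

\begin{corollary}\label{cor:fast}
Every transit instance with $d'\le d$ has a non-empty $(1,9)$-core.
\end{corollary}

\section{$(\alpha,\beta)$-Core}\label{sec:both}

We now enlarge coalitions by a factor $\alpha>1$. This gives a bound that does not depend on $r$, and it also allows an efficient algorithm.

\subsection{Any Number of Locations}

The factor $r$ in Theorem \ref{thm:main} arises because each location is assigned the worst outcome of $T_i$, and different locations may have different worst outcomes. With slack in the coalition size, the worst outcomes can be left outside the ball. There they pay for its radius, just as the agents outside the ball do in \cite{li}.

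\begin{theorem}\label{thm:anyr}
For $1<\alpha\le3$ and every $r$, the walking $(\alpha,\frac{2\alpha}{\alpha-1})$-core is non-empty in every metric space.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:fractional}. For $i\in\cN^*$ and $a\in L_i$, let $\rho_a$ be the least $\rho$ with $\Pr[d(a,T_i)\le\rho]\ge1/\alpha$. By (b) and Lemma \ref{lem:round} with $\theta=1/\alpha$, running $ALG_r$ on these locations gives a set $Y$ of at most $k$ stops.

The distance $d(a,T_i)$ is always at least $\delta_a$. It is at least $\rho_a$ with probability at least $1-1/\alpha$. Since $\rho_a\ge\delta_a$, this gives
\[
\mathbb E[d(a,T_i)]\ge\frac{\alpha-1}{\alpha}\rho_a+\frac1\alpha\delta_a\ge\frac{\alpha-1}{2\alpha}(2\rho_a+\delta_a),
\]
where the second inequality uses $\alpha\le3$. Summing over $a\in L_i$ and using (a), we obtain
\[
w_i(Y)\le\frac{2\alpha}{\alpha-1}\,\mathbb E[w_i(T_i)]\le\frac{2\alpha}{\alpha-1}R_i .
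\]
The theorem now follows from (c).
\end{proof}

\subsection{A Polynomial-Time Algorithm}

The proofs above apply Scarf's lemma to exponentially many coalitions. We replace it by a greedy process, which has a parameter $0<q<n$, the number of agents that pay for one stop.

Given a time $t\ge0$ and a set $Y$ of open stops, call a location $a$ \emph{uncovered} if $d(a,Y)>t$. Call an agent \emph{active} if she has an uncovered location. An agent pays only when \emph{all} of her locations become covered. We search for a group that can pay with the following linear program, in which $z$ is indexed by $\cM$ and $u$ by the active agents.
\begin{align*}
\mathrm{LP}(t,Y):\qquad\text{maximize}\quad&\sum_iu_i-q\cdot z(\cM)\\
\text{subject to}\quad&u_i\le z(B(a,t/3))\quad\text{for all active $i$ and uncovered $a\in L_i$},\\
&0\le u_i\le1,\qquad z\ge0 .
\end{align*}

\begin{lemma}\label{lem:buy}
If $\mathrm{LP}(t,Y)$ has positive value, then we can find in polynomial time a set $Z\subseteq\cM$ whose opening makes more than $q|Z|$ active agents inactive at time $t$.
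\end{lemma}
\begin{proof}
Let $(u,z)$ be an optimal solution. For each uncovered location $a$, put $\mu_a=\min\{1,z(B(a,t/3))\}$. Scan the locations with $\mu_a>0$ in non-increasing order of $\mu_a$. Select $a$ if $B(a,t/3)$ is disjoint from the balls selected before. For each selected location $p$, fix a stop $c_p\in B(p,t/3)$. Every scanned location $a$ then has a selected location $p$ with $\mu_p\ge\mu_a$ and $d(a,c_p)\le t$.

For $\theta\in(0,1]$, let $Z_\theta=\{c_p:\mu_p\ge\theta\}$, and let $g(\theta)$ be the number of active agents that become inactive when $Z_\theta$ is opened. If $u_i\ge\theta$, then every uncovered location $a$ of $i$ has $\mu_a\ge\theta$, so $i$ is counted by $g(\theta)$. As the selected balls are disjoint,
\[
\int_0^1\big(g(\theta)-q|Z_\theta|\big)\,d\theta\ \ge\ \sum_iu_i-q\sum_p\mu_p\ \ge\ \sum_iu_i-q\cdot z(\cM)>0 .
\]
Hence $g(\theta)>q|Z_\theta|$ for some $\theta$. This $Z_\theta$ is non-empty, so it suffices to try the values $\theta=\mu_p$.
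\end{proof}

\begin{algorithm}[H]
\caption{\bf $ALG_g(q)$ for General Metric Space.}\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE Locations $(L_i)_{i\in\cN}$, possible stops $\cM$, and $0<q<n$
\ENSURE A set $Y$ of stops
\STATE $Y\leftarrow\emptyset$
\STATE Let $\mathcal T$ consist of $0$ and all values $d(a,c)$ and $3d(a,c)$, for locations $a$ and stops $c\in\cM$.
\FOR{$t\in\mathcal T$ in increasing order}
\WHILE{$\mathrm{LP}(t,Y)$ has positive value}
\STATE Find $Z$ by Lemma \ref{lem:buy} and set $Y\leftarrow Y\cup Z$.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
$ALG_g(q)$ runs in polynomial time and opens at most $n/q$ stops. For every $\alpha>1$ and $\beta=r\cdot\frac{4\alpha+1}{\alpha-1}$, there is no pair $(S,T)$ with $T\ne\emptyset$, $|S|\ge\alpha q|T|$ and $\beta w_i(T)<w_i(Y)$ for all $i\in S$.
\end{theorem}
\begin{proof}
An inactive agent never becomes active again. By Lemma \ref{lem:buy}, Line 5 is executed at most $n$ times, and at least $q|Y|$ agents are inactive at all times. This proves the first sentence. The output is non-empty: at the last time, every ball $B(a,t/3)$ equals $\cM$, and so $\mathrm{LP}(t,\emptyset)$ has value at least $n-q>0$.

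For real $t\ge0$, let $Y_t$ be the set of open stops once all times in $\mathcal T\cap[0,t]$ have been processed. For a fixed set of open stops, the linear program changes only at times in $\mathcal T$. Hence
\begin{equation}\label{eq:zero}
\mathrm{LP}(t,Y_t)\text{ has value }0\text{ for every }t\ge0 .
\end{equation}
For any point $x\in\cX$, let $\tau(x)$ be the least $t$ with $d(x,Y_t)\le t$. It exists because $d(x,Y_t)$ is non-increasing, right-continuous and eventually finite. Moreover, $d(x,Y_t)\le t$ holds exactly when $t\ge\tau(x)$. By the triangle inequality,
\begin{equation}\label{eq:lip}
|\tau(x)-\tau(x')|\le d(x,x')\qquad\text{for all }x,x'\in\cX .
\end{equation}
Put $\tau_i=\max_{a\in L_i}\tau(a)$. Agent $i$ is active with respect to $Y_t$ exactly when $t<\tau_i$, and $w_i(Y)\le r\tau_i$.

Suppose for contradiction that a pair $(S,T)$ as in the statement exists. Choose one with $|T|$ minimum, and write $v_i=w_i(T)=\sum_{a\in L_i}d(a,y(a))$. We bound $\sum_{y\in T}\tau(y)$ from both sides.

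First, apply Lemma \ref{lem:minimal} with $s=\alpha q$ and $f=\tau$. By \eqref{eq:lip}, we have $\tau(y(a))\le\tau_i+v_i$ for all $a\in L_i$. Therefore
\begin{equation}\label{eq:upper}
\alpha q\sum_{y\in T}\tau(y)\le\sum_{i\in S}(\tau_i+v_i).
\end{equation}

Second, call $i\in S$ \emph{ready} at time $t$ if $3v_i\le t<\tau_i$ and no $a\in L_i$ satisfies $\tau(y(a))\le t<\tau(a)$. Let $T^t=\{y\in T:\tau(y)>t\}$. A ready agent is active, and each of her uncovered locations $a$ has $y(a)\in T^t$ and $d(a,y(a))\le v_i\le t/3$. So the indicator vectors of the ready agents and of $T^t$ are feasible for $\mathrm{LP}(t,Y_t)$. By \eqref{eq:zero}, at most $q|T^t|$ agents are ready at time $t$.

Agent $i$ is ready throughout $[0,\tau_i)$, except during $[0,3v_i)$ and during the intervals $[\tau(y(a)),\tau(a))$ for $a\in L_i$. By \eqref{eq:lip}, the latter intervals have total length at most $v_i$. Integrating over $t$ gives
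\begin{equation}\label{eq:lower}
\sum_{i\in S}(\tau_i-4v_i)\le q\int_0^\infty|T^t|\,dt=q\sum_{y\in T}\tau(y).
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower}, we get $(\alpha-1)\sum_{i\in S}\tau_i\le(4\alpha+1)\sum_{i\in S}v_i$. Hence
\[
\sum_{i\in S}w_i(Y)\le r\sum_{i\in S}\tau_i\le\beta\sum_{i\in S}w_i(T).
\]
This contradicts $\beta w_i(T)<w_i(Y)$ for all members of the non-empty set $S$.
\end{proof}

\begin{corollary}\label{cor:poly}
For a transit instance with $d'=0$, we can compute in polynomial time
\begin{enumerate}
\item[(i)] one placement that is in the $(\alpha,8+\frac{10}{\alpha-1})$-core for all $\alpha>1$;
\item[(ii)] a placement in the $(1,20k+8)$-core.
\end{enumerate}
If $d'\le d$, the same holds with the factors $17+\frac{20}{\alpha-1}$ and $40k+17$.
\end{corollary}
\begin{proof}
For (i), use Theorem \ref{thm:poly} with $r=2$ and $q=n/k$ when $k\ge2$. When $k=1$, there is no $\alpha$-coalition with $\alpha>1$. For (ii), take $q=2n/(2k+1)$. The algorithm opens at most $k+\frac12$ stops, and hence at most $k$. Every $1$-coalition has $|S|\ge(1+\frac1{2k})q|T|$, so the theorem applies with $\alpha=1+\frac1{2k}$ and gives $\beta=20k+8$. Lemma \ref{lem:transfer} converts these bounds to transit costs.
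\end{proof}

\section{Conclusion}

We showed that transit stops can be placed so that every group keeps its full proportional entitlement, up to a constant factor in cost. This holds whenever riding is no slower than walking, and it fails for arbitrary riding times. With any fixed slack in the coalition size, a constant factor can also be achieved in polynomial time.

Three questions remain. The optimal $\beta$ for $\alpha=1$ and zero riding time lies between $2.1508$ and $4$; by Theorem \ref{thm:lb}, any upper bound below $1+\sqrt2$ would also improve the best known bound for proportional clustering. We do not know whether a constant $\beta$ can be reached at $\alpha=1$ in polynomial time. We also do not know whether the dependence on $r$ in Theorem \ref{thm:main} is necessary.

\end{document}
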